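\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=460pt,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}\newcommand{\D}{\mathcal D}\newcommand{\E}{\mathcal E}\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}\newcommand{\W}{\mathcal W}\newcommand{\X}{\mathcal X}\newcommand{\Y}{\mathcal Y}
\renewcommand{\L}{\mathcal L}\renewcommand{\S}{\mathcal S}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\e}{\varepsilon}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}[assumption]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[assumption]{Theorem}
\newtheorem{lemma}[assumption]{Lemma}

\begin{document}
\title[Secondary bifurcation of flows past a body]{Fredholm Properties and Secondary Bifurcation of\\ Quasi-Periodic Flows Past a Body}
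\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Navier--Stokes flow past a body that moves with constant velocity in $\R^3$. Let $U$ be a time-periodic solution of arbitrary size at which a pair of Floquet multipliers $e^{\pm2\pi i\alpha_0}$, $\alpha_0\notin\mathbb Q$, crosses the unit circle. Under the usual nondegeneracy conditions and a twist condition we prove that quasi-periodic flows with two independent frequencies bifurcate from $U$. On one side of the critical viscosity they exist for all viscosities within distance $h$, except for a set of measure $O(h^n)$, where $n$ is arbitrary. This is the second step of the Landau--Hopf scenario in an exterior domain, where there is no spectral gap on which to base a center manifold reduction. The proof combines Fredholm estimates that are uniform in the frequency with a Newton iteration.
\end{abstract}
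\maketitle

\section{Introduction}

This paper deals with self-sustained oscillations of the Navier--Stokes system
\begin{equation}\label{NS}
\begin{aligned}
&u_t=\nu\Delta u+\partial_1u-u\cdot\nabla u-\nabla p,\quad \operatorname{div}u=0,&&x\in\Omega,\\
&u=e_1\ \text{ on }\partial\Omega,\qquad u\to0\ \text{ as }|x|\to\infty .
\end{aligned}
\end{equation}
Here $\Omega\subset\R^3$ is the connected complement of a compact body with smooth boundary, the body moves with velocity $e_1$, and $\nu>0$ is the viscosity. After elimination of the pressure we write $u_t=F_\nu(u)$.

Landau \cite{La} and Hopf \cite{Ho} proposed that, as $\nu$ decreases, the steady flow first gives way to a periodic flow $U(x,\kappa t)$, and that a secondary bifurcation then produces flows
\begin{equation}\label{qp}
u(x,t)=W(x,\kappa t,\kappa\alpha t),\qquad\alpha\notin\mathbb Q .
\end{equation}
The profile $W$ depends on two angles $\theta\in\T^2$, where $\T=\R/2\pi\Z$. It solves the \emph{torus equation}
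\begin{equation}\label{torus}
D_\omega W=F_\nu(W),\qquad D_\omega=\omega_1D_1+\omega_2D_2,\quad D_j=\partial/\partial\theta_j,\quad\omega=\kappa(1,\alpha).
\end{equation}
The first bifurcation was established for \eqref{NS}, under spectral assumptions, by Babenko \cite{Ba}, Sazonov \cite{Sa1} and Galdi \cite{Ga3}. The second one is classical in bounded domains. For exterior domains, Eiter and Galdi \cite[Sec.~1]{EG} describe it as entirely open. Our aim is to prove it in the case of a complex pair of Floquet multipliers.

The obstruction is visible in the far field. There the linearization of \eqref{torus} reduces to $\nu\Delta+\partial_1-D_\omega$, and the modes $e^{i\zeta\cdot x+ik\cdot\theta}$ lead to the dispersion relation
\[
\lambda=-\nu|\zeta|^2+i\zeta_1-i\,\omega\cdot k,\qquad\zeta\in\R^3,\ k\in\Z^2 .
\]
These values are dense in the closed left half-plane. Hence the critical modes are not separated from the essential spectrum. Moreover, the small divisors $\omega\cdot k$ accumulate at $0$, which is a singular point of the Oseen resolvent.

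A dispersion set of this kind occurs for the rotating waves studied by Beyn and Otten \cite{BO}. They obtain Fredholm operators to the right of it by splitting the variable coefficient into a small part and a compactly supported part, and they derive neutral modes from symmetries. In Section~\ref{s3} we use this splitting on the imaginary axis itself, uniformly in the frequency. In Section~\ref{s4} we construct approximate tori and invert the linearization at them, up to the two symmetry modes $D_1W$, $D_2W$. These two modes are treated by a Newton iteration in Section~\ref{s5}.

\section{Assumptions and main results}

\subsection{Assumptions}
Let $\D$ be the set of smooth solenoidal fields with compact support in $\Omega$. Let $V\subset L^6$ be its completion in the norm $\|w\|_V=\|\nabla w\|_2$, and let $V'$ be the dual space. All spaces are complexified, and $\langle\cdot,\cdot\rangle$ is the bilinear pairing that extends $\int u\cdot w\,dx$. Equations are tested with $\D$, which removes the pressure. A distribution belongs to $V'$ if it is bounded on $\D$ in the norm of $V$. We use the spaces
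\[
X=\{w\in V:\partial_1w\in V'\},\qquad Z=V\cap V'
\]
with their natural norms. Lemma~\ref{oseen} will show that $Z\subset L^2$ and $Z\subset X\subset L^4$. We set
\[
\L_\nu=\nu\Delta+\partial_1,\qquad
\langle B(u,w),\varphi\rangle=-\int(u\otimes w+w\otimes u):\nabla\varphi\,dx,\qquad F_\nu(u)=\L_\nu u-\tfrac12B(u,u),
\]
and note that
\begin{equation}\label{B}
\|B(u,w)\|_{V'}\le2\min\{\|u\|_4\|w\|_4,\ \|u\|_3\|w\|_6\}.
\end{equation}
We fix a real, smooth, compactly supported solenoidal field $u_b$ that equals $e_1$ near the body.

For functions $g=\sum_kg_ke^{ik\cdot\theta}$ with values in a Banach space $E$ we write $[g]=g_0$ for the mean. With $|k|=|k_1|+|k_2|$ and $s\ge0$ we define $\ell_s(E)$ and $\X_s$ by the norms
\[
\|g\|_{s,E}=\sum_ke^{s|k|}\|g_k\|_E,\qquad |W|_s=\|W_0\|_X+\sum_{k\ne0}|k|e^{s|k|}\|W_k\|_Z .
\]
We put $\Y_s=\ell_s(V')$ and abbreviate $\|\cdot\|_s$ when $E=V'$ or $E=\C^m$.

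\begin{assumption}
There are $\nu_0,\kappa_0>0$ and a real, nonconstant function $U=U(\theta_1)$ with
\begin{equation}\tag{A1}\label{A1}
U-u_b\in C^2(\T,V\cap L^3),\qquad \kappa_0D_1U=F_{\nu_0}(U).
\end{equation}
\end{assumption}

This \emph{periodicity condition} involves no smallness, and it allows for a wake of infinite energy. The Floquet operators of $U$ are
\[
\A(\tau)w=\kappa_0D_1w+i\tau w-\L_{\nu_0}w+B(U,w),\qquad w\in L^2(\T,V),\ \tau\in\R .
\]
Invariance under time shifts gives $\A(0)\phi_0=0$ for $\phi_0=D_1U$.

\begin{assumption}
There are $\alpha_0\in\R$ and $0\ne\phi_1\in L^2(\T,V)$ such that, with $\beta_0=\kappa_0\alpha_0$ and $\phi_{-1}=\overline{\phi_1}$,
\begin{align}
&\ker\A(j\beta_0)=\C\phi_j\ \text{ and }\ \A(j\beta_0)w=\phi_j\text{ has no solution in }L^2(\T,V),\quad j=0,\pm1,\tag{A2}\label{A2}\\
&\ker\A(\tau)=\{0\}\ \text{ for all real }\tau\notin\mathcal R:=\{0,\pm\beta_0\}+\kappa_0\Z,\tag{A3}\label{A3}\\
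&\alpha_0\notin\mathbb Q .\tag{A4}\label{A4}
\end{align}
\end{assumption}

The \emph{spectral conditions} \eqref{A2} and \eqref{A3} say that $1$ and $e^{\pm2\pi i\alpha_0}$ are algebraically simple Floquet multipliers, and that there are no others on the unit circle. Nothing is assumed off the circle. We call \eqref{A4} the \emph{nonresonance condition}.

By Theorem~\ref{fred} below, the following equations have unique solutions with $\kappa_\mu,\kappa_\rho\in\R$ and $\Lambda_\mu,\Lambda_\rho\in\C$:
\begin{equation}\label{coef}
\begin{aligned}
\A(0)\Psi_\mu+\kappa_\mu\phi_0&=\Delta U,\\
\A(0)\Psi_\rho+\kappa_\rho\phi_0&=-B(\phi_1,\phi_{-1}),\\
\A(2\beta_0)\Psi_2&=-\tfrac12B(\phi_1,\phi_1),\\
\A(\beta_0)\psi_\mu+\Lambda_\mu\phi_1&=\Delta\phi_1-\kappa_\mu D_1\phi_1-B(\Psi_\mu,\phi_1),\\
\A(\beta_0)\psi_\rho+\Lambda_\rho\phi_1&=-\kappa_\rho D_1\phi_1-B(\Psi_\rho,\phi_1)-B(\Psi_2,\phi_{-1}).
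\end{aligned}
\end{equation}
The side conditions are $[\langle\Psi,\phi_0\rangle]=0$ for $\Psi=\Psi_\mu,\Psi_\rho$ and $[\langle\psi,\phi_{-1}\rangle]=0$ for $\psi=\psi_\mu,\psi_\rho$. The four numbers are the coefficients of the formal amplitude equations at $\nu=\nu_0+\mu$,
\[
\dot z=(i\beta_0+\Lambda_\mu\mu+\Lambda_\rho|z|^2)z,\qquad\dot\theta_1=\kappa_0+\kappa_\mu\mu+\kappa_\rho|z|^2 .
\]

\begin{assumption}
The coefficients from \eqref{coef} satisfy
\begin{align}
&\Re\Lambda_\mu\ne0,\tag{A5}\label{A5}\\
&\nu_2:=-\Re\Lambda_\rho/\Re\Lambda_\mu\ne0,\tag{A6}\label{A6}\\
&\alpha_2:=\kappa_0^{-1}\big(\Im(\Lambda_\rho+\nu_2\Lambda_\mu)-\alpha_0(\kappa_\rho+\nu_2\kappa_\mu)\big)\ne0.\tag{A7}\label{A7}
\end{align}
\end{assumption}

The \emph{crossing condition} \eqref{A5} and the \emph{Landau condition} \eqref{A6} are the usual ones. The \emph{twist condition} \eqref{A7} makes the frequency ratio vary along the bifurcating branch.

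\subsection{Outline and main results}
Let $\chi_0=2\Re(\phi_1e^{i\theta_2})$, and let $I_h$ be the interval with endpoints $\nu_0$ and $\nu_0+h\operatorname{sign}\nu_2$.

\begin{theorem}[Secondary bifurcation]\label{main}
Let \eqref{A1}--\eqref{A7} hold and let $n\ge2$ be an integer. Then there are $s,\e_0,h_0,C>0$, a set $\E\subset(0,\e_0]$ and a real Lipschitz map
\[
\E\ni\e\mapsto(W^*_\e,\kappa^*_\e,\alpha_\e,\nu^*_\e)\in(u_b+\X_s)\times\R^3
\]
with the following properties.
\begin{itemize}
\item[a)] (Quasi-periodic flows). The field $u=W^*_\e(x,\kappa^*_\e t,\kappa^*_\e\alpha_\e t)$ solves \eqref{NS} with $\nu=\nu^*_\e$. Its Fourier spectrum in time contains two rationally independent frequencies. In particular, $u$ is not periodic.
\item[b)] (Asymptotics). For all $\e\in\E$,
\[
|W^*_\e-U-\e\chi_0|_s+|\kappa^*_\e-\kappa_0|\le C\e^2,\qquad
|\nu^*_\e-\nu_0-\nu_2\e^2|+|\alpha_\e-\alpha_0-\alpha_2\e^2|\le C\e^4 .
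\]
\item[c)] (Measure of the viscosities). For $0<h\le h_0$,
\[
\operatorname{meas}\big(I_h\setminus\{\nu^*_\e:\e\in\E\}\big)\le Ch^n .
\]
\end{itemize}
\end{theorem}

\begin{remark}
a) (Scope). Like the theorems on the first bifurcation cited above, Theorem~\ref{main} rests on spectral assumptions. We do not verify them for a particular body, and we do not study the stability of the new flows. An exceptional set in c) is to be expected, because frequency locking occurs already for ordinary differential equations.

b) (Resonances). The proof uses \eqref{A4} only in the form $k\alpha_0\notin\Z$ for $1\le k\le24n+17$.
\end{remark}

The proof separates the frequencies $\omega\cdot k$ into slow ones, which lie in a fixed neighborhood of $0$, and fast ones. The Fredholm theory inverts the linearization at $U$ up to three slow scalar functions, with bounds that contain no small divisors (Theorem~\ref{border}). Two of these functions are phases. The third is the amplitude of the torus, which is damped or amplified at a rate of order $\e^2$.

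The main difficulty lies in this third direction. A change of amplitude changes the mean wake, which in general does not belong to $V'$. It therefore cannot be multiplied by a time-dependent amplitude within the linear theory. We replace it by an element of $Z$. The resulting error is larger than the rate $\e^2$, but its leading part does not act on the slow amplitude equation (Theorem~\ref{amp}). Only then does a Diophantine condition enter (Lemma~\ref{inv}).

We close this section with the relation to earlier work. In bounded domains the secondary bifurcation is obtained from the time-periodic flow by reduction to finitely many dimensions, see Ruelle and Takens \cite{RT} and Iooss \cite{Io}. For large parameter sets with quasi-periodic motion in finite dimensions we refer to Arnold \cite{Ar} and to Iooss and Los \cite{IL}. In unbounded domains, the first bifurcation is also treated in \cite{MSU} for the whole space and in \cite{Ga2} for plane flows. The stability of periodic flows past a body is studied in \cite{Sa2}. Recent papers such as \cite{As,FT} concern flows whose period is imposed by the data. We are not aware of an earlier construction of solutions \eqref{qp} of \eqref{NS}.

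Several of our tools have known origins. The space $X$ and the case $\tau=0$ of Lemma~\ref{oseen} are due to Galdi \cite{Ga1}, and the separate treatment of mean and oscillatory parts follows \cite{Ga2,Ga3}. The derivative of a bifurcating family serves as an approximate eigenfunction in \cite{JS}. Newton iterations with approximate inverses go back to Moser and Zehnder \cite{Ze}, and our use of the tangent vectors $D_jW$ follows \cite{LGJV}.

\section{Fredholm properties of the linearization}\label{s3}

\subsection{The far-field operator}

\begin{lemma}[Oseen resolvent on the imaginary axis]\label{oseen}
Let $\nu$ vary in a compact subset of $(0,\infty)$. For $\tau\in\R$ and $g\in V'$ the equation $(i\tau-\L_\nu)w=g$ has exactly one solution $w=G_\tau g\in V$. With $C$ independent of $\tau,\nu,g$,
\begin{align}
\|w\|_V+\|w\|_4&\le C\|g\|_{V'},\label{o1}\\
\|w\|_{V'}&\le C(|\tau|^{-1}+|\tau|^{-2})\|g\|_{V'}&&(\tau\ne0),\label{o2}\\
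|\tau|^{1/2}\|w\|_2+|\tau|^{1/8}\|w\|_4&\le C\|g\|_{V'}&&(|\tau|\ge1).\label{o3}
\end{align}
The embeddings $Z\subset L^2$ and $Z\subset X\subset L^4$ are continuous, and $Z$ is dense in $X$.
\end{lemma}

\begin{proof}
1. Extend $w\in V$ by zero to $\R^3$. Its Fourier transform is a function with $|\zeta|\hat w\in L^2$. Let $f$ be a linear combination of $w$ and $\partial_1w$, and suppose that $f\in V'$.

Let $\varphi\in C_c^\infty(\R^3)$ be solenoidal. A cut-off and the Bogovskii operator \cite[Sec.~III.3]{GaB} give a smooth solenoidal field $\varphi_1$ that is supported in a fixed ball $B_0$, equals $\varphi$ near the body, and satisfies $\|\varphi_1\|_{H^1}\le C\|\nabla\varphi\|_2$. Since $\varphi-\varphi_1\in\D$, we have
\[
|\langle f,\varphi\rangle|\le C\big(\|f\|_{V'}+\|f\|_{L^2(B_0)}\big)\|\nabla\varphi\|_2 .
\]
By cutting off a vector potential, this extends to solenoidal $\varphi$ with $\hat\varphi\in C_c^\infty(\R^3\setminus\{0\})$. As $\zeta\cdot\hat f=0$, we obtain
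\begin{equation}\label{ext}
\big\||\zeta|^{-1}\hat f\big\|_2\le C\big(\|f\|_{V'}+\|f\|_{L^2(B_0)}\big),\qquad
\langle f,\overline w\rangle=\int\hat f\cdot\overline{\hat w}\,d\zeta .
\end{equation}
The second formula follows by approximating $w$ in $V$ by elements of $\D$. The choice $f=w$ gives $\|w\|_2^2\le\|w\|_V\|w\|_{V'}$ on $Z$. Since $\|\partial_1w\|_{V'}\le\|w\|_2$, we also have $Z\subset X$.

2. The Lax--Milgram lemma on $\Omega\cap\{|x|<R\}$ and the limit $R\to\infty$ give a solution $w\in V$. For any solution, $f=(i\tau-\partial_1)w=g+\nu\Delta w$ lies in $V'$. By \eqref{ext}, $\langle f,\overline w\rangle=i\int(\tau-\zeta_1)|\hat w|^2d\zeta$ is imaginary. Hence $\nu\|w\|_V^2=\Re\langle g,\overline w\rangle$. This proves uniqueness and the bound in $V$.

3. Let $\tau\ne0$. On $|\zeta|<|\tau|/2$ we have $|\hat w|\le2|\hat f|/|\tau|$, so \eqref{ext} shows that $w\in V'$. The equation now gives
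\[
|\tau|\,\|w\|_{V'}\le C\|g\|_{V'}+\|w\|_2\le C\|g\|_{V'}+C\|g\|_{V'}^{1/2}\|w\|_{V'}^{1/2}.
\]
This implies \eqref{o2}. Together with $\|w\|_4\le C\|w\|_2^{1/4}\|w\|_V^{3/4}$ it implies \eqref{o3}.

4. Let $|\tau|\le1$. By \eqref{ext}, $(i\tau-\partial_1-\Delta)w=\operatorname{div}H$ in $\R^3$ with $\|H\|_2\le C\|g\|_{V'}$. With the heat kernel $\Gamma_t$, the Fourier transform shows that
\[
w=\lim_{T\to\infty}\int_0^Te^{-i\tau t}\,\Gamma_t(\cdot+te_1)*\operatorname{div}H\,dt\quad\text{in }L^6 .
\]
Hence $|w|\le C\,J*|H|$, where $J(x)=\int_0^\infty t^{-2}e^{-|x+te_1|^2/8t}\,dt$. The part $t<T$ of this integral has $L^1$-norm $CT^{1/2}$. The part $t>T$ is bounded pointwise by
\[
T^{-3/2}\int_0^\infty t^{-1/2}e^{-(x_1+t)^2/8t}\,dt\le\sqrt{8\pi}\,T^{-3/2}.
\]
Thus $\operatorname{meas}\{J>2\sqrt{8\pi}\,T^{-3/2}\}\le CT^2$ for all $T>0$, that is, $J\in L^{4/3,\infty}$. The weak Young inequality gives $\|w\|_4\le C\|H\|_2$, and \eqref{o1} follows.

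5. In particular $\L_\nu:X\to V'$ is an isomorphism and $X\subset L^4$. If $w\in V$ annihilates $\L_\nu\D$, then $(\nu\Delta-\partial_1)w=0$, and $w=0$ as in step~2. So $\L_\nu\D$ is dense in $V'$, and $\D\subset Z$ is dense in $X$.
\end{proof}

\begin{lemma}[Analyticity in time]\label{ana}
There is $s_1\in(0,1]$ such that $U-u_b\in\X_{2s_1}$ and $\phi_j\in\ell_{2s_1}(Z)$ for $j=0,\pm1$.
\end{lemma}

\begin{proof}
Let $a_m=\|U_m\|_4$, $m\in\Z$. By \eqref{A1}, $A_0=\sum a_m$ is finite. For $m\ne0$ we have $U_m=-\frac12G_{\kappa_0m}B(U,U)_m$, so \eqref{B} and \eqref{o3} give $a_m\le C|m|^{-1/8}(a*a)_m$.

The weights $p_m=\min\{e^{s|m|},R\}$, $R\ge1$, are submultiplicative. Hence $A(R)=\sum p_ma_m$ satisfies $A\le e^{sm_0}A_0+Cm_0^{-1/8}A^2$ for every $m_0\ge1$. Choose $m_0$ with $9Cm_0^{-1/8}A_0<1$, and then $s>0$ with $e^{sm_0}\le2$. The value $A(R)=3A_0$ is now impossible. Since $A$ is continuous and $A(1)=A_0$, we get $\sum e^{s|m|}a_m\le3A_0$.

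Next, $(\phi_1)_m=-G_{\kappa_0m+\beta_0}B(U,\phi_1)_m$. By \eqref{B} and \eqref{o1}, the sequence $c_m=\|(\phi_1)_m\|_4$ lies in $\ell^2$. As before,
\[
\|pc\|_{\ell^2}\le e^{sm_1}\|c\|_{\ell^2}+Cm_1^{-1/8}A_0\|pc\|_{\ell^2}
\]
for large $m_1$, and this bounds $\|pc\|_{\ell^2}$ uniformly in $R$.

Therefore the coefficients of $B(U,U)$ and $B(U,\phi_1)$ decay exponentially in $V'$. We conclude with \eqref{o1} and \eqref{o2}, using $\kappa_0m+\beta_0\ne0$ and $U_0-u_b\in G_0V'=X$.
\end{proof}

\subsection{Fredholm operators of index 0}
Let $\Y^1_s$ consist of the elements of $\Y_s$ that do not depend on $\theta_2$. For $P=(\kappa,\tau,\nu)$ with $\kappa,\nu>0$ define
\[
(\G_Pf)_m=G_{\kappa m+\tau}f_m,\qquad\A_P=\kappa D_1+i\tau-\L_\nu+B(U,\cdot).
\]
We give $\G_P\Y_s^1$ the norm $\|\G_P^{-1}w\|_s$.

\begin{theorem}[Floquet operators]\label{fred}
Let $0\le s\le s_1$. Then $\A_P:\G_P\Y^1_s\to\Y^1_s$ is Fredholm of index $0$. Moreover, the following operators are invertible, with inverses bounded uniformly in $P$:
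\begin{itemize}
\item[a)] $\A_P$, for $P$ near $(\kappa_0,\tau_0,\nu_0)$, if $\tau_0\notin\mathcal R$;
\item[b)] $(w,c)\mapsto\big(\A_Pw+c\phi_j,\ [\langle w,\phi_{-j}\rangle]\big)$, from $\G_P\Y_s^1\times\C$ to $\Y_s^1\times\C$, for $P$ near $(\kappa_0,j\beta_0,\nu_0)$ and $j=0,\pm1$.
\end{itemize}
\end{theorem}

\begin{proof}
1. We have $\A_P\G_P=I+K_P$ with $K_P=B(U,\G_P\,\cdot)$. Following \cite{BO}, split $U=U^{\rm s}+U^{\rm c}$. Here $U^{\rm c}$ is a trigonometric polynomial with coefficients in $C_c^\infty(\Omega)$, and $\|U^{\rm s}\|_{s,L^3}\le\eta$ with $\eta$ as small as we wish. By \eqref{B} and \eqref{o1}, the contribution of $U^{\rm s}$ to $K_P$ has norm at most $C\eta$.

The contribution of $U^{\rm c}$ involves only the operators $G_{\kappa m+\tau}:V'\to L^2(\Omega')$, for some bounded set $\Omega'$. They are compact by Rellich's theorem, and by \eqref{o3} their norms are $O(|m|^{-1/2})$, locally uniformly in $P$.

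2. Let $(\tau_l,\nu_l)\to(\tau,\nu)$ and $g_l\rightharpoonup g$ in $V'$. By uniqueness in Lemma~\ref{oseen}, the corresponding solutions converge to $G_\tau g$ weakly in $V$, and hence strongly in $L^2(\Omega')$. It follows that $G_\tau:V'\to L^2(\Omega')$ is norm continuous in $(\tau,\nu)$. The same holds for the functionals $g\mapsto\langle G_\tau g,\psi\rangle$ with $\psi\in V'$.

Consequently $K_P$ is a locally uniform limit of compact, norm continuous families. So it is compact and norm continuous in $P$. The functional $f\mapsto[\langle\G_Pf,\phi_{-j}\rangle]$ is norm continuous as well.

3. After the substitution $w=\G_Pf$, both operators in the theorem are norm continuous compact perturbations of the identity. It remains to check injectivity at the base points. In case a) this is \eqref{A3}. In case b), condition \eqref{A2} forces $c=0$ and $w\in\C\phi_j$, and then the side condition gives $w=0$.
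\end{proof}

\subsection{The linearization on the torus}
From now on $(\omega,\nu)$ lies in a small neighborhood of $(\omega_0,\nu_0)$, where $\omega=(\kappa,\beta)$ and $\omega_0=(\kappa_0,\beta_0)$. We fix $\delta_0>0$ so small that Theorem~\ref{fred}\,b) with $s=0$ applies for $|\tau-j\beta_0|\le2\delta_0$, and that
\begin{equation}\label{sep}
|\omega\cdot k|>2\delta_0\qquad\text{for all }k\ne0\text{ with }|k_2|\le2 .
\end{equation}
A mode $k$ is called \emph{slow} if $|\omega\cdot k|\le\delta_0$. Let $\Pi$ be the Fourier projection onto the slow modes, and let $\S_s=\Pi\ell_s(\C)$.

Put $(\G f)_k=G_{\omega\cdot k}f_k$ and $\W_s=\G\Y_s$, with norm $\|w\|_{\W_s}=\|\G^{-1}w\|_s$. By Lemma~\ref{oseen},
\[
\X_s\subset\W_s\subset\ell_s(V\cap L^4),
\]
with constants independent of $\omega$ and $\nu$. Finally, let
\begin{gather*}
\A_W=D_\omega-\L_\nu+B(W,\cdot),\qquad\Phi=(\Phi_1,\Phi_2,\Phi_3)=(\phi_0,D_2\chi_0,\chi_0),\\
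\W_s^\perp=\{w\in\W_s:\Pi\langle w,\Phi_i\rangle=0,\ i=1,2,3\}.
\end{gather*}
The functions $\langle\Phi_l,\Phi_i\rangle$ contain only modes with $|k_2|\le2$, and their means vanish for $l\ne i$. So \eqref{sep} gives
\begin{equation}\label{gram}
\Pi\langle\Phi\xi,\Phi_i\rangle=[\|\Phi_i\|_2^2]\,\xi_i\qquad\text{for }\xi\in\S_s^3,\quad\text{where }\Phi\xi=\textstyle\sum_l\xi_l\Phi_l .
\end{equation}

\begin{theorem}[Inversion up to three slow functions]\label{border}
There is $s_0\in(0,s_1/2]$ such that for $0\le s\le s_0$ and $(\omega,\nu)$ near $(\omega_0,\nu_0)$ the map
\[
\W_s^\perp\times\S_s^3\to\Y_s,\qquad(w,\xi)\mapsto\A_Uw+\Phi\xi,
\]
is an isomorphism with uniformly bounded inverse. If $\A_Uw+\Phi\xi=ag$ with $a\in\S_s$ and $g\in\Y_s^1$, then $\xi_2=\xi_3=0$.
\end{theorem}

\begin{proof}
We show that the full operator
\begin{equation}\label{full}
\W_s\times\S_s^3\to\Y_s\times\S_s^3,\qquad(w,\xi)\mapsto\big(\A_Uw+\Phi\xi,\ \Pi\langle w,\Phi\rangle\big),
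\end{equation}
has a uniformly bounded inverse.

1. Let $s=0$. Write $\Phi\xi=\sum_{j=0,\pm1}c_j\phi_je^{ij\theta_2}$ with $c_0=\xi_1$ and $c_{\pm1}=\xi_3\pm i\xi_2$. Replace the three side conditions by the equivalent ones for $\Pi\langle w,\phi_{-j}e^{-ij\theta_2}\rangle$. Then \eqref{full} becomes an $\ell^1$-direct sum over the Fourier index $k_2$ of $w$.

By \eqref{sep}, for each $k_2$ there is at most one pair $(m,j)\in\Z\times\{0,\pm1\}$ such that $(m,k_2-j)$ is slow. Suppose that there is one. The isometric substitution $w=e^{i(m\theta_1+k_2\theta_2)}\tilde w(\theta_1)$ turns the block into the operator of Theorem~\ref{fred}\,b) with $\tau=m\kappa+k_2\beta$, and $|\tau-j\beta_0|\le2\delta_0$.

If there is no such pair, choose $m$ so that $\tau=m\kappa+k_2\beta$ satisfies $|\tau|\le\kappa_0$. The same substitution turns the block into $\A_P$. For $\omega$ near $\omega_0$ we have $\operatorname{dist}(\tau,\mathcal R)\ge\delta_0/2$. These $\tau$ lie in a compact set, so Theorem~\ref{fred}\,a) gives a uniform bound.

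2. The function $ag$ has components only in blocks $k_2$ for which some $(m,k_2)$ is slow. These are blocks with $j=0$. Hence $c_{\pm1}=0$, which is the last assertion.

3. The weight $e^{s|k|}$ commutes with $\G$ and $\Pi$. All other operations in \eqref{full} are convolutions with the Fourier coefficients of $U$ and $\Phi$. Conjugation with the weight therefore changes \eqref{full} by an operator of norm at most
\[
C\sum_l(e^{s|l|}-1)\Big(\|U_l\|_3+\sum_i\|(\Phi_i)_l\|_Z\Big).
\]
This tends to $0$ with $s$, and a Neumann series completes the proof.
\end{proof}

\section{Approximate tori and their linearization}\label{s4}

\subsection{Construction of approximate tori}
To fix the two phases, we call $W$ \emph{normalized} if $[\langle W-U,\Phi_i\rangle]=0$ for $i=1,2$. An increment $\hat W$ is normalized if $[\langle\hat W,\Phi_i\rangle]=0$ for $i=1,2$.

\begin{lemma}[Expansion to order $N$]\label{app}
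Let $N\ge6$. There are real analytic functions $W\in u_b+\X_{s_0}$, $\omega=(\kappa,\beta)$, $\gamma\in\R$ and $R\in\Y_{s_0}$ of $(\e,\mu)$ near $(0,0)$ such that $W$ is normalized and
\begin{equation}\label{appeq}
D_\omega W-F_{\nu_0+\mu}(W)+\e\gamma\chi_0=\e^{N+1}R .
\end{equation}
The functions $\omega,\gamma,[W]$ are even in $\e$. With $\rho=\e^2$ we have $W=U+\e\chi_0+O(\rho+|\mu|)$ and, up to terms $O(\rho^2+\mu^2)$,
\begin{equation}\label{exp}
\kappa=\kappa_0+\kappa_\mu\mu+\kappa_\rho\rho,\qquad
\gamma+i\beta=i\beta_0+\Lambda_\mu\mu+\Lambda_\rho\rho,\qquad
[W]=[U+\mu\Psi_\mu+\rho\Psi_\rho].
\end{equation}
\end{lemma}

\begin{proof}
1. Let $\Pi_N$ project onto the modes with $|k_2|\le N$. Let $\Y^N=\Pi_N\Y_{s_1}$ and $\W^N=\G\Y^N$, with $\G$ taken at $(\omega_0,\nu_0)$. On these modes $|\omega_0\cdot k|\ge c|k|$ by \eqref{A4}. So Lemma~\ref{oseen} shows that $D_1,D_2,\Delta,\partial_1$ are bounded from $\W^N$ to $\Y^N$, and that $\W^N\subset\X_{s_0}$.

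For real $W\in U+\W^N$, $\kappa\in\R$, $c\in\C$ and parameters $(z,\mu,\beta)\in\C\times\R^2$ consider the polynomial system
\begin{gather*}
\Pi_N\big(D_\omega W-F_{\nu_0+\mu}(W)\big)+2\Re(c\phi_1e^{i\theta_2})=0,\\
[\langle W-U,\phi_0\rangle]=0,\qquad[\langle W-U,\phi_{-1}e^{-i\theta_2}\rangle]=z\,[\|\phi_1\|_2^2].
\end{gather*}
It has the solution $(U,\kappa_0,0)$ at $(0,0,\beta_0)$. The derivative with respect to $(W,\kappa,c)$ at this point is block diagonal in $k_2$. The blocks $|k_2|\le1$ are invertible by Theorem~\ref{fred}\,b), and the others by Theorem~\ref{fred}\,a). The implicit function theorem gives a solution that is analytic in $(\Re z,\Im z,\mu,\beta)$.

2. The system is equivariant under $\theta_2\mapsto\theta_2+\vartheta$, $(z,c)\mapsto e^{i\vartheta}(z,c)$. Hence the Taylor coefficient of $z^p\bar z^q$ in $W$ contains only modes with $k_2=p-q$. For the same reason $\kappa$ is a function of $(|z|^2,\mu,\beta)$, and $c=z\,\tilde c(|z|^2,\mu,\beta)$.

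At $\mu=0$ the terms linear in $z$ are $z\phi_1e^{i\theta_2}$ in $W$ and $\tilde c(0,0,\beta)=-i(\beta-\beta_0)$. So we can solve $\Im\tilde c=0$ for $\beta$. Put $z=\e\in\R$ and $\gamma=\tilde c$. Then $W$ is normalized.

The left side of \eqref{appeq} equals $\frac12(I-\Pi_N)B(W,W)$, whose Taylor series contains no power of $\e$ below $\e^{N+1}$. Comparing the coefficients of $\mu,\e^2,\e\mu,\e^3$ yields \eqref{coef}, and thus \eqref{exp}.
\end{proof}

By \eqref{A5}, the equation $\gamma(\e,\mu)=0$ defines an even analytic function $\mu(\e)$. We mark values along this curve by the index $\e$, and we put $\nu_\e=\nu_0+\mu(\e)$ and $\alpha_\e=\beta_\e/\kappa_\e$. Then
\begin{equation}\label{branch}
\nu_\e=\nu_0+\nu_2\e^2+O(\e^4),\qquad\alpha_\e=\alpha_0+\alpha_2\e^2+O(\e^4).
\end{equation}
For $y=(W,\kappa,\nu)$ we set $\omega=\kappa(1,\alpha_\e)$ and
\[
\F_\e(y)=D_\omega W-F_\nu(W),\qquad y_\e=(W_\e,\kappa_\e,\nu_\e).
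\]
Increments $d=(\hat W,\hat\kappa,\hat\nu)$ carry the norm $|d|_s=|\hat W|_s+|\hat\kappa|+|\hat\nu|$. The map $\F_\e$ is quadratic:
\begin{equation}\label{quad}
\F_\e(y+d)=\F_\e(y)+\F_\e'(y)d+Q_\e(d),\qquad\|Q_\e(d)\|_s\le C|d|_s^2 .
\end{equation}
By \eqref{appeq}, $\F_\e(y_\e)=\e^{N+1}R(\e,\mu(\e))$. We call $y$ \emph{$(\e,s)$-close} if it is real and normalized and $|y-y_\e|_s\le\e^6$. From now on $\e>0$ is small. Constants may depend on $N$, but not on $\e$, $s$ or $y$.

\subsection{The amplitude direction}
We write $DW\xi=\xi_1D_1W+\xi_2D_2W$. The next theorem requires no arithmetic condition on $\alpha_\e$.

\begin{theorem}[Inversion up to the symmetry modes]\label{amp}
For small $\e$ there is a real function $\chi$ with $\|\chi-\chi_0\|_{s_0,Z}+|\chi-\chi_0|_{s_0}\le C\e$ and the following property. If $0\le s\le s_0$, $y$ is $(\e,s)$-close and $g\in\Y_s$, then
\begin{equation}\label{lin}
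\A_W(w+a\chi)+DW\xi=g
\end{equation}
has a unique solution $(w,a,\xi)\in\W_s^\perp\times\S_s\times\S_s^2$, and
\[
\|w\|_{\W_s}+\|a\|_s+\|\xi\|_s\le C\e^{-2}\|g\|_s .
\]
\end{theorem}

\begin{proof}
We use a parameter $\eta\in(0,1)$. In this proof $C$ does not depend on $\eta$, while $C_\eta$ may.

1. \emph{An approximate eigenfunction.} Let $\chi^*=\partial_\e W$ and $p=\partial_\e\omega=O(\e)$. These are the partial derivatives of the functions in Lemma~\ref{app} at fixed $\mu$, evaluated at $\mu=\mu(\e)$. Differentiate \eqref{appeq} and use $\gamma=0$, \eqref{exp} and the closeness of $y$. This gives, in $\Y_s$,
\[
\A_W\chi^*=c\e^2\chi_0-DWp+O(\e^4),\qquad c=-2\Re\Lambda_\rho\ne0 .
\]
Moreover, $|\chi^*-\chi_0|_{s_0}\le C\e$, and $[\chi^*]=2\e[\Psi_\rho]+O(\e^3)$ in $X$.

By Lemma~\ref{oseen} there is a real $\varphi\in Z$ with $\|2[\Psi_\rho]-\varphi\|_X\le\eta$. Define
\[
m=[\chi^*]-\e\varphi,\qquad\chi=\chi^*-m .
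\]
For small $\e$ we have $\|m\|_X\le2\eta\e$. The mean of $\chi$ is $\e\varphi$, so $\|\chi-\chi_0\|_{s_0,Z}+|\chi-\chi_0|_{s_0}\le C_\eta\e$. Since $|W-U|_s\le C\e$, we obtain
\begin{equation}\label{chi}
\A_W\chi=c\e^2\chi_0-DWp-\A_Um+r,\qquad\|r\|_s\le C(\eta\e^2+\e^4).
\end{equation}
The term $\A_Um=-\L_\nu m+B(U,m)$ belongs to $\Y_s^1$ and has norm at most $C\eta\e$.

2. \emph{Reduction to a scalar equation.} We take $q=(D_\omega+c\e^2)a\in\S_s$ as the unknown in place of $a$. Since $c$ is real, the Fourier coefficients satisfy
\begin{equation}\label{aq}
\|a\|_s\le|c|^{-1}\e^{-2}\|q\|_s,\qquad\|D_\omega a\|_s\le\|q\|_s .
\end{equation}
We have $\A_W(a\chi)=(D_\omega a)\chi+a\A_W\chi$. By \eqref{chi}, equation \eqref{lin} is therefore equivalent to
\begin{equation}\label{lin2}
\A_Ww+\tilde\Phi\tilde\xi=g+h(q),
\end{equation}
where
\begin{gather*}
\tilde\Phi=(D_1W,\ \e^{-1}D_2W,\ \chi_0),\qquad\tilde\xi=\big(\xi_1-p_1a,\ \e(\xi_2-p_2a),\ q\big),\\
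h(q)=a\A_Um-ar-(D_\omega a)(\chi-\chi_0).
\end{gather*}
Here $\|\tilde\Phi-\Phi\|_{s,Z}\le C\e$, and $B(W-U,\cdot):\W_s\to\Y_s$ has norm at most $C\e$. So the left side of \eqref{lin2} is an $O(\e)$-perturbation of the isomorphism in Theorem~\ref{border}.

Let $\Sigma$ and $\Sigma^0$ map the right side to the third scalar component of the solution, for the perturbed and the unperturbed operator respectively. Then $\|\Sigma\|\le C$ and $\|\Sigma-\Sigma^0\|\le C\e$. Solving \eqref{lin2} amounts to solving
\[
q=\Sigma g+\Sigma h(q).
\]

3. \emph{Contraction.} The last assertion of Theorem~\ref{border} gives $\Sigma^0(a\A_Um)=0$. Hence the largest term of $h(q)$ gains a factor $\e$. With \eqref{chi} and \eqref{aq} we find
\[
\|\Sigma h(q)\|_s\le C(\eta\e^2+\e^4)\|a\|_s+C_\eta\e\|q\|_s\le(C\eta+C_\eta\e)\|q\|_s .
\]
Fix $\eta$ and then restrict $\e$ so that the last factor is at most $\frac12$. There is then a unique solution $q$, and $\|q\|_s\le C\|g\|_s$.

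It follows that $\|a\|_s\le C\e^{-2}\|g\|_s$ and $\|h(q)\|_s\le C\e^{-1}\|g\|_s$. Thus $w$ and $\tilde\xi$ are bounded by $C\e^{-1}\|g\|_s$, and $\xi$ is bounded by $C\e^{-2}\|g\|_s$.
\end{proof}

\section{Existence of quasi-periodic flows}\label{s5}

Given $n$ as in Theorem~\ref{main}, we fix
\[
L=4n,\qquad M=2L+5,\qquad N=3M+1 .
\]
For small $\e_0$ we define
\begin{equation}\label{dio}
\E=\big\{\e\in(0,\e_0]:\ |k_1+\alpha_\e k_2|\ge\e^L|k|^{-2}\ \text{ for all }k\ne0\big\}.
\end{equation}

\subsection{An approximate inverse}

\begin{lemma}[Newton step]\label{inv}
Let $\e\in\E$ and $s_0/8\le s\le s_0$. Let $y$ be $(\e,s)$-close, and put $E=\F_\e(y)$. There is a linear map $T$ from the real elements of $\Y_s$ to real normalized increments such that, for $0<\delta<s$,
\[
|Tg|_{s-\delta}\le(\e\delta)^{-M}\|g\|_s,\qquad
\|\F_\e'(y)Tg-g\|_{s-\delta}\le(\e\delta)^{-M}\|E\|_s\|g\|_s .
\]
If $E=0$, then $T\F'_\e(y)d=d$ for all real normalized $d$ with $|d|_s<\infty$.
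\end{lemma}

\begin{proof}
1. \emph{Symmetry modes.} Differentiating $E$ with respect to $\theta_j$ gives $\A_WD_jW=D_jE$. For an increment $d=(\hat W,\hat\kappa,\hat\nu)$ with
\begin{equation}\label{dec}
\hat W=w+a\chi+DW\sigma,\qquad w\in\W_0^\perp,\quad a\in\S_0,\quad\sigma\in\S_0^2,
\end{equation}
we therefore have
\begin{equation}\label{der}
\F_\e'(y)d=\A_W(w+a\chi)+DW\big(D_\omega\sigma+\hat\kappa(1,\alpha_\e)\big)-\hat\nu\Delta W+DE\,\sigma .
\end{equation}
Every $\hat W\in\X_0$ has a unique decomposition \eqref{dec}, and $\|\sigma\|_0\le C\e^{-1}|\hat W|_0$. Indeed, the map $(\sigma_1,\e\sigma_2,a)\mapsto\Pi\langle DW\sigma+a\chi,\Phi\rangle$ differs by $O(\e)$ from the invertible map \eqref{gram}.

2. \emph{Twist.} Let $(w^g,a^g,\xi^g)$ be the solution of \eqref{lin}, and let $(w^\nu,a^\nu,\xi^\nu)$ be the solution for the right side $\Delta W$. A dot denotes the derivative along the curve $\e\mapsto y_\e$. Differentiate $\F_\e(y_\e)=\e^{N+1}R$ and use the closeness of $y$. This gives
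\[
\A_W\dot W_\e+DW\dot\omega_\e=\dot\nu_\e\Delta W+O(\e^6)\quad\text{in }\Y_0 .
\]
Decompose $\dot W_\e$ as in \eqref{dec}. Since $\|DE\|_0\le C\|E\|_s\le C\e^6$, we obtain
\[
\A_W(w+a\chi)+DW(\dot\omega_\e+D_\omega\sigma)=\dot\nu_\e\Delta W+O(\e^5).
\]
Apply Theorem~\ref{amp} with $s=0$ and take means. The result is $\dot\nu_\e[\xi^\nu]=\dot\omega_\e+O(\e^3)$. By \eqref{branch}, $[\xi^\nu]$ is bounded and
\begin{equation}\label{twist}
[\xi^\nu_2]-\alpha_\e[\xi^\nu_1]=\kappa_0\alpha_2/\nu_2+O(\e^2).
\end{equation}
This is bounded away from $0$ by \eqref{A7}.

3. \emph{Definition of $T$.} By \eqref{twist} there is a unique pair $(\hat\kappa,\hat\nu)$ with
\[
\hat\kappa(1,\alpha_\e)=[\xi^g]+\hat\nu[\xi^\nu],
\]
and $|\hat\kappa|+|\hat\nu|\le C\e^{-2}\|g\|_s$. Put
\[
(w,a,\xi)=(w^g,a^g,\xi^g)+\hat\nu(w^\nu,a^\nu,\xi^\nu).
\]
Its norm is at most $C\e^{-4}\|g\|_s$. Let $\sigma$ solve $D_\omega\sigma=\xi-[\xi]$. We choose $[\sigma]$ so that $\hat W$ in \eqref{dec} is normalized. This is possible in exactly one way, because the matrix $([\langle D_jW,\Phi_i\rangle])_{i,j\le2}$ has an inverse of size $O(\e^{-1})$.

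Set $Tg=(\hat W,\hat\kappa,\hat\nu)$. All steps preserve real functions, and \eqref{der} gives $\F_\e'(y)Tg-g=DE\,\sigma$.

4. \emph{Estimates.} By \eqref{dio} we have $|\omega\cdot k|\ge\frac12\kappa_0\e^L|k|^{-2}$ for $k\ne0$. Hence
\[
\|\sigma\|_{s-\delta/2}\le C\e^{-L-5}\delta^{-2}\|g\|_s .
\]
By \eqref{o1} and \eqref{o2}, $\|w_k\|_Z\le C\e^{-2L}|k|^4\|(\G^{-1}w)_k\|_{V'}$ for $k\ne0$, so
\[
|w|_{s-\delta}\le C\e^{-2L-4}\delta^{-5}\|g\|_s .
\]
Estimating $a\chi$ and $DW\sigma$ in $\X_{s-\delta}$, and $DE$ in $\Y_{s-\delta}$, costs one more factor $C/\delta$ in each case. Both assertions follow for small $\e$, since $M=2L+5$ and $\delta<1$.

5. \emph{Left inverse.} Let $E=0$ and $g=\F_\e'(y)d$, and decompose $\hat W$ as in \eqref{dec}. By \eqref{der} and the uniqueness in Theorem~\ref{amp}, the quantities $w$, $a$, $\xi=D_\omega\sigma+\hat\kappa(1,\alpha_\e)$, $\hat\kappa$, $\hat\nu$ and $\sigma$ satisfy all equations of step~3. These equations have only one solution, so $d=Tg$.
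\end{proof}

\subsection{Convergence and local uniqueness}

\begin{lemma}[Newton iteration]\label{newton}
Let $\e\in\E$, with $\e_0$ sufficiently small.
\begin{itemize}
\item[a)] (Existence). Let $s\in\{s_0,s_0/2\}$, and let $y$ be real and normalized with $|y-y_\e|_s\le\e^7$ and $\|\F_\e(y)\|_s\le\e^{2M+1}$. Then $\F_\e$ has a real normalized zero $y^*$ with
\[
|y^*-y|_{s/2}\le C\e^{-M}\|\F_\e(y)\|_s .
\]
\item[b)] (Uniqueness). $\F_\e$ has at most one real normalized zero $y$ with $|y-y_\e|_{s_0/4}\le\e^{M+1}$.
\end{itemize}
\end{lemma}

\begin{proof}
For $l\ge0$ put $\delta_l=2^{-l-2}s$, $t_0=s$ and $t_{l+1}=t_l-\delta_l$, so that $t_l\to s/2$. Put $K_l=(\e\delta_l)^{-M}=2^{Ml}K_0$.

a) Define $y^0=y$ and $y^{l+1}=y^l-T_l\F_\e(y^l)$, where $T_l$ is the map of Lemma~\ref{inv} at $y^l$. Let $e_l=\|\F_\e(y^l)\|_{t_l}$. As long as $y^l$ is $(\e,t_l)$-close, Lemma~\ref{inv} and \eqref{quad} give
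\[
|y^{l+1}-y^l|_{t_{l+1}}\le K_le_l,\qquad e_{l+1}\le C_1K_l^2e_l^2 .
\]
The numbers $f_l=4^MC_1K_l^2e_l$ satisfy $f_{l+1}\le f_l^2$ and $f_0=O(\e)$. So $f_l\le2^{-l}f_0$, and $K_le_l\le2^{-l}K_0e_0$.

The sum of the increments is at most $2K_0e_0\le C\e^{M+1}$. By induction all iterates are therefore close. They converge in $|\cdot|_{s/2}$ to a zero with the stated bound.

b) Take $s=s_0/4$. Let $y$ and $y+d$ be two such zeros, and let $e_l=|d|_{t_l}$. By \eqref{quad} and the last assertion of Lemma~\ref{inv}, $d=-TQ_\e(d)$. Hence $e_{l+1}\le C_1K_le_l^2$.

Now $f_l=2^MC_1K_le_l$ satisfies $f_{l+1}\le f_l^2$ and $f_0=O(\e)$. Thus $|d|_{s/2}\le e_l\to0$.
\end{proof}

\subsection{Quasi-periodic flows and the measure of their viscosities}

\begin{proof}[Proof (of Theorem~\ref{main})]
1. \emph{Existence.} Let $\e\in\E$. Since $\|\F_\e(y_\e)\|_{s_0}\le C\e^{3M+2}$, Lemma~\ref{newton}\,a) gives a zero
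\[
y_\e^*=(W_\e^*,\kappa_\e^*,\nu_\e^*)=y_\e+d_\e,\qquad|d_\e|_{s_0/2}\le C\e^{2M+2}.
\]
Thus $W_\e^*$ solves \eqref{torus}, and \eqref{qp} solves \eqref{NS}. Lemma~\ref{app} and \eqref{branch} yield assertion b) with $s=s_0/4$.

There are $m\ne0$ and $m'$ with $U_m\ne0$ and $(\phi_1)_{m'}\ne0$. By b), the modes $(m,0)$ and $(m',1)$ of $W_\e^*$ are nonzero for small $\e$. The number $\alpha_\e$ is irrational by \eqref{dio}. So $\kappa_\e^*m$ and $\kappa_\e^*(m'+\alpha_\e)$ are rationally independent frequencies of $u$. This proves a).

2. \emph{Lipschitz dependence.} Let $\e,\e'\in\E$ with $\e/2\le\e'<\e$. Consider the function
\[
t\mapsto\F_t(y_t+d_\e)=\F_t(y_t)+\F_t'(y_t)d_\e+Q_t(d_\e)\in\Y_{s_0/2}.
\]
It vanishes at $t=\e$, and its derivative on $[\e',\e]$ is bounded by $C(\e^N+|d_\e|_{s_0/2})$. Hence
\[
\|\F_{\e'}(y_{\e'}+d_\e)\|_{s_0/2}\le C\e^{2M+2}(\e-\e').
\]
Lemma~\ref{newton}\,a), with $\e'$ and $s=s_0/2$, gives a zero of $\F_{\e'}$ near $y_{\e'}+d_\e$. By part b) of that lemma it is $y^*_{\e'}$. Therefore
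\[
|d_\e-d_{\e'}|_{s_0/4}\le C\e^{M+2}(\e-\e').
\]
For $\e'<\e/2$ the same bound follows from step~1. So $\e\mapsto y^*_\e$ is Lipschitz on $\E$.

3. \emph{Excluded amplitudes.} Let $\e_1\le\e_0$ and $\e\in(0,\e_1]\setminus\E$. Then $|k_1+\alpha_\e k_2|<\e_1^L|k_2|^{-2}$ for some $k$ with $k_2\ne0$. For each $k_2$ at most $C|k_2|$ values of $k_1$ can occur. So $\alpha_\e$ lies in a set of measure at most
\[
C\sum_{k_2\ne0}|k_2|\cdot\e_1^L|k_2|^{-3}\le C\e_1^L .
\]
By \eqref{A7}, $\alpha_\e$ is a diffeomorphic function of $\rho=\e^2$ near $0$. The square root maps a subset of $[0,\infty)$ of measure $\lambda$ to a set of measure at most $\sqrt\lambda$. Consequently
\begin{equation}\label{bad}
\operatorname{meas}\big((0,\e_1]\setminus\E\big)\le C\e_1^{L/2}.
\end{equation}

4. \emph{Excluded viscosities.} Extend $\nu_\e^*-\nu_\e$ from $\E$ to a Lipschitz function on $[0,\e_0]$. Truncate the extension at $\pm C\e^4$, which does not change it on $\E$. Adding $\nu_\e$, we obtain a Lipschitz extension $\tilde\nu$ of $\nu^*$ with $\tilde\nu(\e)=\nu_0+\nu_2\e^2+O(\e^4)$.

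For small $h$ put $\e_1=(2h/|\nu_2|)^{1/2}$. By the intermediate value theorem, $\tilde\nu([0,\e_1])$ contains $I_h$. Hence
\[
I_h\setminus\{\nu_\e^*:\e\in\E\}\subset\tilde\nu\big([0,\e_1]\setminus\E\big).
\]
By \eqref{bad}, the right side has measure at most $C\e_1^{L/2}\le Ch^n$. This proves c).
\end{proof}

\end{document}
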